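\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem*{previousthmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Sw}{{\mathcal S}}

\title[Sobolev and modulation spaces]{A direct proof of the inclusion relation between Sobolev and modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kobayashi and Sugimoto which determines
all inclusions between $L^p_s$ and $M^{p,q}$, $1\le p,q\le\infty$.
The sufficient conditions come from one inequality of Paley type, and the
necessary conditions from one family of test functions.
\end{abstract}

\maketitle

\section{Introduction}

Feichtinger's modulation spaces $M^{p,q}_s$ \cite{F} measure a distribution by
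cutting its Fourier transform into pieces of unit size and summing the $L^p$-norms
of the resulting functions in a weighted $\ell^q$-norm. They appear in the study of
pseudo-differential operators \cite{GH}, \cite{Toft} and of dispersive equations
\cite{BGOR}, \cite{WH}. To move between these results and classical ones, one needs
to know how $M^{p,q}$ compares with the Sobolev spaces $L^p_s$ and the Besov spaces
$B^{p,q}_s$.

For $1\le p,q\le\infty$, the comparison is governed by the indices
\begin{align*}
\nu_1(p,q)&=\max\{0,\ 1/p+1/q-1,\ 1/q-1/p\},\\
\nu_2(p,q)&=\min\{0,\ 1/p+1/q-1,\ 1/q-1/p\}=-\nu_1(p',q'),
\end{align*}
where $1/p+1/p'=1/q+1/q'=1$. Toft \cite{Toft} and Sugimoto-Tomita \cite{ST} showed
that $B^{p,q}_s\hookrightarrow M^{p,q}$ exactly when $s\ge n\nu_1(p,q)$, and that
$M^{p,q}\hookrightarrow B^{p,q}_s$ exactly when $s\le n\nu_2(p,q)$.
Sobolev spaces have the same thresholds, but whether the threshold is admissible
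depends on $p$ and $q$. The full answer is given by the following two theorems, and
our purpose is to prove them in a simple way.

\begin{theorem}[Kobayashi-Sugimoto \cite{KS}]\label{T1}
For $1\le p,q\le\infty$ and $s\in\R$, the inclusion
$L^p_s(\R^n)\hookrightarrow M^{p,q}(\R^n)$ holds precisely in the following cases$:$
\begin{enumerate}
\item[$(1)$] $1<p\le q$ and $s\ge n\nu_1(p,q);$
\item[$(2)$] $q<p$ and $s>n\nu_1(p,q);$
\item[$(3)$] $p=1$, $q=\infty$ and $s\ge n\nu_1(p,q);$
\item[$(4)$] $p=1$, $q<\infty$ and $s>n\nu_1(p,q)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kobayashi-Sugimoto \cite{KS}]\label{T2}
For $1\le p,q\le\infty$ and $s\in\R$, the inclusion
$M^{p,q}(\R^n)\hookrightarrow L^p_s(\R^n)$ holds precisely in the following cases$:$
\begin{enumerate}
\item[$(1)$] $q\le p<\infty$ and $s\le n\nu_2(p,q);$
\item[$(2)$] $p<q$ and $s<n\nu_2(p,q);$
\item[$(3)$] $p=\infty$, $q=1$ and $s\le n\nu_2(p,q);$
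\item[$(4)$] $p=\infty$, $q>1$ and $s<n\nu_2(p,q)$.
\end{enumerate}
\end{theorem}

Observe that $(p,q,s)$ satisfies a condition of Theorem \ref{T2} if and only if
$(p',q',-s)$ satisfies the condition of Theorem \ref{T1} with the same number.

The proof in \cite{KS} takes the non-critical cases from the result on Besov spaces.
For the critical cases it uses the theorem of Kobayashi-Miyachi-Tomita \cite{KMT} on
the local Hardy space $h^1$, complex interpolation of local Hardy spaces and of
modulation spaces, and two separate constructions of test functions.
Lu \cite{Lu} extended the theorems to spaces with different Lebesgue exponents,
quoting \cite{KS} for the sufficiency. Guo-Wu-Zhao \cite{GWZ} treated
Triebel-Lizorkin spaces with $p\le1$ by atomic decomposition.
Wiener amalgam spaces were studied by Cunanan-Kobayashi-Sugimoto \cite{CKS} and by
Guo-Wu-Yang-Zhao \cite{GWYZ}. The latter paper links such inclusions, through
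localization, to weighted inequalities for Fourier series, and its results together
with Minkowski's inequality also give the sufficiency in Theorem \ref{T1}\,(1).

The proof below uses none of these results and no auxiliary function spaces.
Besides the inequalities of H\"older and Young, Plancherel's theorem and the
rearrangement inequality for finite sums, it needs only the diagonal case of the
Marcinkiewicz theorem. The main point is that the inclusion
$h^1\hookrightarrow M^{1,1}_{-n}$ can be replaced by a one-line weak type estimate on
$L^1$. This gives Lemma \ref{S-LEMMA}, from which the critical and non-critical
inclusions follow together. All the necessary conditions are then read off from a
single estimate over disjoint cubes, Lemma \ref{N-LEMMA}.

Both lemmas adapt known devices. Lemma \ref{S-LEMMA} is modelled on Paley's
inequality for bounded orthonormal systems, and we follow its classical proof by weak
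type interpolation (see \cite[Chapter XII]{Z} and \cite{H}). We apply that argument
directly to the frequency pieces of $f$, viewed as one function of position and
index, so that no localization is needed. In Lemma \ref{N-LEMMA} we translate
functions far apart, as H\"ormander did in \cite{H}. The closest earlier use is
\cite[Propositions 3.1 and 3.2]{GWZ}, where unit pieces and dyadic pieces are treated
separately for $p<\infty$. Our lemma merges these two tests with the
approximate identity test for $p=1$ found in \cite[Section 5.1]{Lu}.

The paper is arranged as follows. Section 2 fixes the notation and removes the Bessel
potential from the problem. The {\it if} parts of both theorems are proved in
Section 3, and the {\it only if} parts in Section 4.

\section{Preliminaries}

\subsection{Basic notation}
Let $\Sw$ and $\Sw'$ be the spaces of Schwartz functions and tempered distributions
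on $\R^n$. We put $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, denote the inverse
transform by $f^\vee$, and write $\sigma(D)f=(\sigma\widehat f\,)^\vee$.
The pairing $(f,g)$ extends $\int f\overline g\,dx$, and $\|\cdot\|_p$ is the norm of
$L^p=L^p(\R^n)$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, the space $L^p_s$
consists of the $f\in\Sw'$ with $\langle D\rangle^sf\in L^p$, and
$\|f\|_{L^p_s}=\|\langle D\rangle^sf\|_p$. The symbol $\hookrightarrow$ means
continuous inclusion. Constants implied by $\lesssim$ and $\approx$ depend only on
$n,p,q,s$, on the functions $\varphi,\chi$ fixed below, and on the constant in any
inequality that is being assumed.

\subsection{Modulation spaces}
Fix a real-valued $\varphi\in\Sw$ supported in $[-1,1]^n$ with
$\sum_{k\in\Z^n}\varphi(\xi-k)=1$, and set $\Box_k=\varphi(D-k)$.
The space $M^{p,q}_s$ is the set of $f\in\Sw'$ for which
\[
\|f\|_{M^{p,q}_s}=\big\|\{\langle k\rangle^s\|\Box_kf\|_p\}_{k\in\Z^n}\big\|_{\ell^q}
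\]
is finite, and $M^{p,q}=M^{p,q}_0$. Other choices of $\varphi$ give equivalent norms
\cite{F}. The operators $\Box_k$ are symmetric for the pairing, and
$\sum_k\Box_kf=f$ both in $\Sw$ and in $\Sw'$. We write $k\sim l$ if
$\max_i|k_i-l_i|\le1$. Then $\Box_k\Box_l=0$ unless $k\sim l$.

Since $\Box_k$ is convolution with $e^{ik\cdot x}\varphi^\vee(x)$, Young's inequality
gives
\begin{equation}\label{Young}
|\Box_kf|\le F:=|\varphi^\vee|*|f|,\qquad \|F\|_p\lesssim\|f\|_p
\quad(1\le p\le\infty).
\end{equation}
Since $\sum_k|\varphi(\xi-k)|^2$ is bounded, Plancherel's theorem gives
\begin{equation}\label{Plancherel}
\sum_{k\in\Z^n}\|\Box_kf\|_2^2\lesssim\|f\|_2^2.
\end{equation}

Fix also $\chi\in C_0^\infty(\R^n)$ equal to $1$ on $[-1,1]^n$. The functions
$\sigma_k(\xi)=\chi(\xi)\langle\xi+k\rangle^s\langle k\rangle^{-s}$, $k\in\Z^n$, form
a bounded subset of $\Sw$, so $\|\sigma_k^\vee\|_1\lesssim1$. As
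$\Box_k\langle D\rangle^sf=\langle k\rangle^s\sigma_k(D-k)\Box_kf$, Young's
inequality, applied for $s$ and for $-s$, yields the usual lifting property
$\|\langle D\rangle^sf\|_{M^{p,q}_{-s}}\approx\|f\|_{M^{p,q}}$.
Hence the inclusion in Theorem \ref{T1} is equivalent to
\begin{equation}\label{E}
\big\|\{\langle k\rangle^{-s}\|\Box_kf\|_p\}_{k\in\Z^n}\big\|_{\ell^q}
\lesssim\|f\|_p,\qquad f\in L^p,
\end{equation}
and the inclusion in Theorem \ref{T2} is equivalent to
$M^{p,q}_{-s}\hookrightarrow L^p$.

\subsection{Interpolation}
We use the following textbook result.

\begin{previousthmA}[{Marcinkiewicz, see \cite[Theorem 1.3.2]{G}}]
Let $\mu$ be a $\sigma$-finite measure and $1\le p_0<p<p_1\le\infty$. Let $T$ be a
linear map from $L^{p_0}+L^{p_1}$ to $\mu$-measurable functions such that
\[
\mu\{|Tf|>\lambda\}\le(A\|f\|_{p_0}/\lambda)^{p_0},\qquad
\|Tg\|_{L^{p_1}(\mu)}\le A\|g\|_{p_1}
\]
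for all $f\in L^{p_0}$, $g\in L^{p_1}$ and $\lambda>0$. Then
$\|Tf\|_{L^p(\mu)}\le CA\|f\|_p$ for $f\in L^p$, where $C$ depends only on
$p_0,p,p_1$.
\end{previousthmA}

\section{Sufficient conditions}

In this section we put $\rho=\max(p,p')$, so that
\[
\nu_1(p,q)=\max\{0,\ 1/q-1/\rho\}.
\]
We begin with the inequality of Paley type.

\begin{lemma}\label{S-LEMMA}
Let $1<p<\infty$. For all $N$, all distinct $k_1,\dots,k_N\in\Z^n$ and all $f\in L^p$,
\[
\sum_{m=1}^N m^{p/\rho-1}\|\Box_{k_m}f\|_p^p\lesssim\|f\|_p^p.
\]
\end{lemma}

\begin{proof}[\sc Proof of Lemma \ref{S-LEMMA}]
We work on $\R^n\times\{1,\dots,N\}$. If $p\ge2$, then $p/\rho-1=0$. With Lebesgue
measure times counting measure, the map $f\mapsto\Box_{k_m}f(x)$ is bounded on $L^2$
by \eqref{Plancherel} and on $L^\infty$ by \eqref{Young}. The claim follows by
Theorem A.

If $p<2$, then $p/\rho-1=p-2$. Let $\mu$ be Lebesgue measure times the measure giving
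mass $m^{-2}$ to the point $m$, and set
\[
Tf(x,m)=m\,\Box_{k_m}f(x).
\]
By \eqref{Plancherel}, $T$ is bounded from $L^2$ to $L^2(\mu)$. By \eqref{Young} and
the bound $\sum_{m>t}m^{-2}\le2/t$, valid for all $t>0$,
\[
\mu\{|Tf|>\lambda\}\le\int_{\R^n}\sum_{m:\,mF(x)>\lambda}\frac1{m^2}\,dx
\le\frac2\lambda\int_{\R^n}F(x)\,dx\lesssim\frac{\|f\|_1}{\lambda}.
\]
Theorem A now gives $\|Tf\|^p_{L^p(\mu)}\lesssim\|f\|_p^p$, which is the claim.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{T1} (``if'' part)]
Each of the conditions implies $s\ge0$, so \eqref{E} follows from \eqref{Young} when
$q=\infty$. Let $q<\infty$ and $\|f\|_p=1$. Take any finite set $\Lambda\subset\Z^n$,
and list it as $k_1,\dots,k_N$ so that $a_m=\|\Box_{k_m}f\|_p$ is non-increasing.
Put $u_m=m^{1/\rho}a_m$. Then
\begin{equation}\label{u}
u_m\lesssim1.
\end{equation}
Indeed, for $p=1,\infty$ we have $\rho=\infty$, and this is \eqref{Young}.
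For $1<p<\infty$ the sequence $j^{p/\rho-1}a_j^p$ is non-increasing, so
$u_m^p\le\sum_{j\le m}j^{p/\rho-1}a_j^p\lesssim1$ by Lemma \ref{S-LEMMA}.

There are $O(R^n)$ lattice points with $\langle k\rangle\le R$. Hence the $m$-th
largest of the numbers $\langle k\rangle^{-s}$, $k\in\Lambda$, is
$\lesssim m^{-s/n}$. By the rearrangement inequality (a sum of products is largest
when the two factors are ordered in the same way),
\begin{equation}\label{sum}
\sum_{k\in\Lambda}\langle k\rangle^{-sq}\|\Box_kf\|_p^q
\lesssim\sum_{m=1}^N m^{-sq/n}a_m^q=\sum_{m=1}^N\frac{u_m^q}{m^\theta},
\end{equation}
where $\theta=q(s/n+1/\rho)$. We have $\theta\ge1$ because
$s/n\ge\nu_1(p,q)\ge1/q-1/\rho$.

If $\theta>1$, then \eqref{sum} is $\lesssim1$ by \eqref{u}. If $\theta=1$, then
$s=n\nu_1(p,q)$, so we are in case (1) and $1<p\le q<\infty$. Thus
$u_m^q\lesssim u_m^p$ by \eqref{u}, and $\sum_mu_m^p/m\lesssim1$ is exactly
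Lemma \ref{S-LEMMA}. Since $\Lambda$ is arbitrary, \eqref{E} follows.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{T2} (``if'' part)]
Let $g\in M^{p,q}_{-s}$. If $p=1$, the conditions say that
$\{\langle k\rangle^s\}\in\ell^{q'}$. By H\"older's inequality,
$\sum_k\|\Box_kg\|_1\lesssim\|g\|_{M^{1,q}_{-s}}$, and so $g\in L^1$ with the same
bound.

If $p>1$, we use \eqref{E} for the triple $(p',q',-s)$, which has just been proved.
For $f\in\Sw$, H\"older's inequality gives
\[
|(g,f)|=\Big|\sum_{k\sim l}(\Box_kg,\Box_lf)\Big|
\lesssim\|g\|_{M^{p,q}_{-s}}\|f\|_{M^{p',q'}_s}
\lesssim\|g\|_{M^{p,q}_{-s}}\|f\|_{p'}.
\]
As $p'<\infty$, we conclude that $g\in L^p$ and
$\|g\|_p\lesssim\|g\|_{M^{p,q}_{-s}}$.
\end{proof}

\section{Necessary conditions}

By a cube we mean a set $Q=\xi_0+\{0,\dots,R-1\}^n$, where $\xi_0\in\Z^n$ and $R$ is a
positive integer. We write $|Q|=R^n$ and
\[
b(Q)=|Q|^{-1/p'}\big\|\{\langle k\rangle^{-s}\}_{k\in Q}\big\|_{\ell^q}.
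\]

\begin{lemma}\label{N-LEMMA}
Let $1\le p,q\le\infty$ and $1/r=\max\{0,1/q-1/p\}$. If the inequality \eqref{E} holds
for all $f\in\Sw$, then
\[
\big\|\{b(Q_j)\}_{j=1}^N\big\|_{\ell^r}\lesssim1
\]
for all $N$ and all pairwise disjoint cubes $Q_1,\dots,Q_N$.
\end{lemma}

\begin{proof}[\sc Proof of Lemma \ref{N-LEMMA}]
For a cube $Q$ as above, define $g_Q\in\Sw$ by
\[
\widehat{g_Q}(\xi)=|Q|^{-1/p'}\chi\big((\xi-\xi_0)/R\big).
\]
By scaling, $\|g_Q\|_p=\|\chi^\vee\|_p$. For $k\in Q$, the factor
$\chi((\xi-\xi_0)/R)$ equals $1$ on the support of $\varphi(\xi-k)$, and therefore
$\|\Box_kg_Q\|_p=|Q|^{-1/p'}\|\varphi^\vee\|_p$.

Fix a unit vector $e\in\R^n$. For any $h_1,\dots,h_N\in\Sw$ we have
\begin{equation}\label{apart}
\lim_{t\to\infty}\Big\|\sum_{j=1}^Nh_j(\cdot-tje)\Big\|_p
=\big\|\{\|h_j\|_p\}_{j=1}^N\big\|_{\ell^p}.
\end{equation}
This is clear for compactly supported functions, and these approximate any Schwartz
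function in $L^p$, also when $p=\infty$.

Given $c_1,\dots,c_N\ge0$, let $f_t=\sum_jc_j\,g_{Q_j}(\cdot-tje)$.
Since $\Box_k$ commutes with translations, \eqref{apart} applies both to $f_t$ and to
$\Box_kf_t$. It gives
\[
\lim_{t\to\infty}\|f_t\|_p\approx\|\{c_j\}\|_{\ell^p},\qquad
\lim_{t\to\infty}\|\Box_kf_t\|_p\gtrsim c_j|Q_j|^{-1/p'}\quad(k\in Q_j).
\]
Insert $f_t$ in \eqref{E}, keep only the finitely many $k\in\bigcup_jQ_j$, and let
$t\to\infty$. We obtain
\[
\|\{c_j\,b(Q_j)\}\|_{\ell^q}\lesssim\|\{c_j\}\|_{\ell^p}.
\]
The lemma follows by taking a single non-zero $c_j$ if $p\le q$, and
$c_j=b(Q_j)^{r/p}$ if $q<p$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{T1} (``only if'' part)]
Assume \eqref{E} for $f\in\Sw$. We apply Lemma \ref{N-LEMMA} to three choices of
cubes, noting that $r<\infty$ exactly when $q<p$.

\smallskip\noindent
(i) One-point cubes give $\{\langle k\rangle^{-s}\}_{k\in\Z^n}\in\ell^r$. Hence
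$s\ge n\max\{0,1/q-1/p\}$, with strict inequality if $q<p$.

\smallskip\noindent
(ii) The cubes $Q_j=\{2^j,\dots,2^{j+1}-1\}^n$ give
$\{2^{j(n/q-n/p'-s)}\}_{j\ge1}\in\ell^r$. Hence $s\ge n(1/p+1/q-1)$, with strict
inequality if $q<p$.

\smallskip\noindent
(iii) If $p=1$, then $|Q|^{-1/p'}=1$, and the single cube $\{-L,\dots,L\}^n$ with
$L\to\infty$ gives $\{\langle k\rangle^{-s}\}_{k\in\Z^n}\in\ell^q$. Hence
$s>n/q=n\nu_1(1,q)$ if $q<\infty$.

\smallskip
By (i) and (ii) we have $s\ge n\nu_1(p,q)$, strictly if $q<p$. Together with (iii),
this says that one of (1)--(4) holds.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{T2} (``only if'' part)]
Assume $\|g\|_p\lesssim\|g\|_{M^{p,q}_{-s}}$ for $g\in\Sw$. Take $h_k\in\Sw$, all but
finitely many zero, and put $g=\sum_k\Box_kh_k$. By \eqref{Young},
$\|\Box_lg\|_p\lesssim\sum_{k\sim l}\|h_k\|_p$. Hence, for $f\in\Sw$,
\[
\Big|\sum_k(\Box_kf,h_k)\Big|=|(f,g)|
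\lesssim\|f\|_{p'}\|g\|_{M^{p,q}_{-s}}
\lesssim\|f\|_{p'}\big\|\{\langle k\rangle^{-s}\|h_k\|_p\}\big\|_{\ell^q}.
\]
The converse of H\"older's inequality, in $L^{p'}$ and then in $\ell^{q'}$, yields
$\|f\|_{M^{p',q'}_s}\lesssim\|f\|_{p'}$ for $f\in\Sw$. This is \eqref{E} for the
triple $(p',q',-s)$. By the preceding proof, that triple satisfies one of the
conditions of Theorem \ref{T1}, so $(p,q,s)$ satisfies one of the conditions of
Theorem \ref{T2}.
\end{proof}

\end{document}
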